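\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\JJ}{\mathsf J}
\newcommand{\mom}{\operatorname{mom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Universality of co-spherical motions]{On the universality of centered co-spherical motions in the $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of the Newtonian $n$-body problem in $\R^d$ whose bodies stay on a fixed sphere around the center of mass. On a circle these are the rigid rotations of centered co-circular central configurations. We show that in high dimension they are universal. The product of any polynomial flow on a sphere with a suitable linear flow on a torus is, up to a constant change of time scale, exactly the restriction of the equal-mass problem to a compact invariant manifold of such solutions. The numbers $n$ and $d$ depend only on the dimension and the degree of the vector field. It follows that every smooth flow on a closed manifold is realized after an arbitrarily small perturbation, and that the $n$-body problem is Turing complete for suitable $n$ and $d$.
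\end{abstract}
\maketitle

\section{Introduction and the Main Result}
Point masses $m_1,\dots,m_n>0$ with positions $q_1,\dots,q_n\in\R^d$ move under Newtonian attraction according to
\begin{equation}\label{newton}
m_j\ddot q_j=\frac{\partial U}{\partial q_j},\qquad U=\sum_{j<l}\frac{m_jm_l}{r_{jl}},\qquad r_{jl}=|q_j-q_l|.
\end{equation}
As in Albouy and Chenciner \cite{AC}, the dimension $d$ is arbitrary and the potential is always $1/r$.

\begin{definition}
A solution of \eqref{newton} is \emph{centered co-spherical} if its center of mass stays at the origin and $|q_1|=\dots=|q_n|$ is constant.
\end{definition}

In the plane this condition is very restrictive. Such a solution is the uniform rotation of a centered co-circular central configuration (Lemma \ref{circle}), and Chenciner \cite{Chenciner} asked whether the configuration must be a regular polygon with equal masses; see \cite[Problem 12]{ACS}. Hampton \cite{Hampton} proved this for four bodies. Cors, Hall and Roberts \cite{CHR} proved uniqueness for given masses, Wang \cite{Wang} gave a positive answer for $n\le6$, and Tang and Zhu \cite{TZ} excluded further patterns of masses.

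These results belong to a wider expectation, namely that an algebraic constraint on a solution forces the solution to be very simple. Saari's conjecture \cite{Saari} on constant moment of inertia is of this kind. It holds for three bodies in any dimension \cite{Moeckel} and for four equal masses in the plane \cite{MC}, and it fails if a negative mass is allowed \cite{Roberts}. Problem 3 of \cite{ACS} asks, for three bodies, whether there is any algebraic invariant variety besides the known ones. We consider the question for all $n$ and $d$.

\begin{center}
\emph{Which dynamical systems occur exactly inside the Newtonian $n$-body problem, and does the co-spherical constraint rule out any of them?}
\end{center}

Universality theorems are known for other equations. Following the work of Moore \cite{Moore} on undecidability in dynamics, Tao \cite{Tao} characterized the flows that embed in some potential well, and constructed a Turing complete well. Torres de Lizaur \cite{TdL} embedded polynomial flows on spheres in the Euler equations of high-dimensional Riemannian manifolds, and Cardona, Miranda and Peralta-Salas \cite{CMP} deduced that these equations can be Turing complete. In those works the potential or the metric is built for the purpose. In celestial mechanics, Garrido and Mart\'in \cite{GM} obtain universal dynamics in a family of models by a different route, through homoclinic tangencies of high order. In \eqref{newton} with equal masses, nothing can be chosen except $n$, $d$ and the initial condition. Our main result says that this is enough.

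\begin{theorem}\label{main}
For all integers $k,\delta\ge1$ there are integers $n,d,m$ with the following property. For every polynomial vector field $Y$ of degree at most $\delta$ tangent to the unit sphere $S^k$, there are $\varepsilon>0$, $\omega\in\R^m$ and a real-analytic embedding $\Psi$ of $S^k\times\mathbb T^m$ in the phase space of $n$ unit masses in $\R^d$ such that:
\begin{enumerate}
\item $\Psi$ maps every trajectory of $\dot\xi=\varepsilon Y(\xi)$, $\dot\theta=\omega$ to a solution of \eqref{newton};
\item all these solutions are centered co-spherical, on the same sphere;
\item the coordinates of $\xi$ are linear functions of the squared mutual distances.
\end{enumerate}
\end{theorem}

The torus cannot be omitted, because \eqref{newton} has no equilibrium. The field $Y$ need not preserve any volume or symplectic form. Along all these solutions the moment of inertia and the potential are constant.

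\begin{corollary}\label{approx}
Let $Y$ be a smooth vector field on a closed manifold $\mathcal M$, and let $a\ge1$. There are vector fields $Y'$ arbitrarily $C^a$-close to $Y$ for which a flow $(\varepsilon Y',\omega)$ on $\mathcal M\times\mathbb T^m$ embeds, by a $C^{a+1}$ map, in the centered co-spherical motions of an equal-mass problem. In particular every Anosov flow is realized in this way up to orbit equivalence.
\end{corollary}

By \cite{CMP} there is a polynomial field on a sphere that is \emph{Turing complete}. This means that to each Turing machine, input and finite output string one can explicitly associate a point and an open set, such that the trajectory of the point meets the set if and only if the machine halts with that output.

\begin{corollary}\label{turing}
For some $n$ and $d$, the Newtonian problem of $n$ equal masses in $\R^d$ is Turing complete on a compact invariant manifold of centered co-spherical motions. The open sets that detect halting are defined in terms of the mutual distances alone.
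\end{corollary}

The proof gives enormous values of $n$ and $d$. It says nothing about $d\le3$, and it does not decide Chenciner's question.

In Section \ref{sec2} we write the equations in terms of Gram matrices. Section \ref{sec3} shows that a matrix with any prescribed block decomposition can be built from a prescribed list of entries, provided that their second moments agree. Section \ref{sec4} collects algebraic lemmas. In Section \ref{sec5} we use them to construct a list of distance functions whose second moments are those of solvable blocks. Section \ref{sec6} proves Theorem \ref{main} and its corollaries.

\section{Equations for centered co-spherical motions}\label{sec2}

\begin{lemma}\label{circle}
A centered co-spherical solution in the plane is a uniform rigid rotation.
\end{lemma}
\begin{proof}
Take the radius to be $1$ and let $\theta_j$ be the angles, so that $m_j\ddot\theta_j=\partial U/\partial\theta_j$. The moment of inertia is constant, so $U$ is constant by the Lagrange--Jacobi identity. Hence
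\[0=\ddot U=D^2_\theta U(\dot\theta,\dot\theta)+\sum_j m_j\ddot\theta_j^{\,2}.\]
The Hessian $D^2_\theta U$ is positive semidefinite, with kernel spanned by $\mathbf1=(1,\dots,1)^T$ \cite{CHR,Wang}. So $\dot\theta$ is a constant multiple of $\mathbf1$.
\end{proof}

From now on all masses are $1$. Regard $q$ as a $d\times n$ matrix and let $\Gamma=q^Tq$, so that $r_{jl}^2=\Gamma_{jj}+\Gamma_{ll}-2\Gamma_{jl}$. Then \eqref{newton} reads
\[\ddot q=-qA,\qquad A_{jl}=-r_{jl}^{-3}\quad(j\ne l),\qquad A\mathbf1=0.\]
The solution is centered co-spherical if $\Gamma\mathbf1=0$ and the diagonal entries of $\Gamma$ are equal and constant. Let $I_2$ be the $2\times2$ identity matrix and $\JJ$ the rotation by $\pi/2$.

\begin{lemma}\label{blocks}
Let $\Gamma$ be a symmetric matrix depending on time, with all $r_{jl}^2>0$, and let $A$ be computed from it. Suppose that in a fixed orthonormal basis $\Gamma$ and $A$ are block diagonal, and that each block is of one of the following kinds:
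\begin{enumerate}
\item $\Gamma=0$;
\item the block has size one, and $\Gamma$, $A$ are positive constants;
\item $\Gamma=ff^T\otimes I_2$ and $A=\Lambda-W\otimes I_2-H\otimes\JJ$, where $\Lambda>0$ is constant, $W$ is symmetric, $Wf=\ddot f$ and $H^Tf=2\sqrt\Lambda\,\dot f$.
\end{enumerate}
Then $\Gamma$ is the Gram matrix of a solution.
\end{lemma}
\begin{proof}
Give each block of kind (2) or (3) its own plane in $\R^d$ and its own angle $\theta$. For kind (2) take $q=\sqrt\Gamma(\cos\theta,\sin\theta)^T$ with $\dot\theta=\sqrt A$. For kind (3) take $q=f^T\otimes R$, where $R=e^{\theta\JJ}$ and $\dot\theta=\sqrt\Lambda$. Then
\[\ddot q=\ddot f^T\otimes R+2\sqrt\Lambda\,\dot f^T\otimes R\JJ-\Lambda q=-qA.\qedhere\]
\end{proof}

\section{Symmetric matrices with prescribed entries}\label{sec3}
Let $E$ be a finite-dimensional vector space over $\Q$. For a symmetric matrix $M$ with entries in $E$, put $\mom M=\sum_{a,b}M_{ab}\otimes M_{ab}$. This tensor is invariant under orthogonal conjugation. Write $M'\simeq M$ if a real orthogonal matrix conjugates $M'$ to a direct sum of copies of $cM$, for a single $c>0$, and of a zero matrix. In a product $Z\times C$ of finite sets, we call the subsets $\{z\}\times C$ \emph{clouds}.

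\begin{proposition}\label{design}
Let $e_1,\dots,e_{2^L}\in E$ have sum zero and not all vanish. Let $M_1,\dots,M_L$ be symmetric matrices with zero diagonal such that each $\mom M_i$ is a positive multiple of $\sum e_j\otimes e_j$. Then there are a symmetric matrix $\mathbf M$ indexed by a set $Z\times C$, and subspaces $V_1,\dots,V_L\subset\R^C$ orthogonal to each other and to the constants, such that:
\begin{enumerate}
\item the entries of $\mathbf M$ vanish within clouds, and all other entries belong to $\{e_j\}$;
\item $\mathbf M$ preserves each $\R^Z\otimes V_i$, is $\simeq M_i$ there, and vanishes on the orthogonal complement of these spaces;
\item some group of permutations of $C$ can interchange any two points and acts irreducibly on each $V_i$.
\end{enumerate}
\end{proposition}

By (3), all matrices on $C$ that are invariant under the group are symmetric, so they commute. Each of them therefore has constant diagonal and acts as a scalar on each $V_i$.

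The proof uses one independent coordinate for each line of a finite geometry, as in the construction of Steiner equiangular frames \cite{FMT}. Suppose that $|Z|$ is a prime power and that the pairs of points in different clouds are colored. Call the coloring \emph{regular} if the number of points of a given cloud that are joined in a given color to a given outside point depends only on the color. We call this number the frequency of the color. Two operations preserve regularity.
\begin{itemize}
\item The \emph{$h$-th power}. Regard $Z$ as a field. The new clouds are indexed by $Z^h$. A point of a cloud is a family $(y_\lambda)$ of elements of $C$, indexed by the directions $\lambda$ of lines in $Z^h$. Identify each line with $Z$. If $z,z'$ span a line of direction $\lambda$, then $(z,y),(z',y')$ receive the color of $(z,y_\lambda),(z',y'_\lambda)$.
\item The \emph{blow-up}. Replace $C$ by $C\times\Omega$, and let the colors ignore $\Omega$.
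\end{itemize}

\begin{lemma}\label{pack}
Consider a regular coloring and a graph $G$ whose edges are colored by a set $\mathcal A$ of the colors, in proportion to their frequencies. In a blow-up of a power, the pairs with colors in $\mathcal A$ can be partitioned into color-preserving copies of $G$. Between a given point and a given other cloud, all edges of $G$ are used equally often. The same power and blow-up can be used for two such problems at once.
\end{lemma}
\begin{proof}
Take $h$ at least the number of vertices of $G$. Choose uniformly an affinely independent family $(z_v)$ in $Z^h$, indexed by these vertices. For each edge $vv'$ choose, uniformly and independently, a pair $(y,y')\in C^2$ that has the color of the edge on the line $z_vz_{v'}$. Use $y,y'$ as the coordinates of $v,v'$ in the direction of this line; the directions at a vertex are distinct. Choose all remaining coordinates uniformly.

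By regularity each $y$ is uniform, so each edge is sent to a uniformly distributed pair of its color. Clearing denominators gives a finite family of copies $\phi$ of $G$ in the power. It covers every pair $\pi$ with color in $\mathcal A$ the same number $t$ of times, and equally often by each edge of that color. Repeating the family, we may assume that $t=|R|$, where $R$ is a product of finite fields each having more elements than $G$ has edges. One $R$ serves for two problems.

Number the $t$ edges covering each $\pi$ by the elements of $R$. Let $\Omega$ be the set of vectors $(\omega_\pi)$ over $R$, indexed by all pairs. Assign the pair $(\omega,\omega')$ lying over $\pi$ to the edge with number $\omega_\pi+\omega'_\pi$.

Fix $\phi$, and consider the families $(\omega_v)$ that send each edge of $\phi$ to a pair assigned to it. They form an affine space, defined by equations in disjoint variables, which projects onto the set of pairs assigned to each edge. Over each factor of $R$ the kernels of these projections have equal dimension, so they have a common complement. A translate of this complement consists of copies of $G$ that cover the pairs assigned to $\phi$ exactly once.
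\end{proof}

We identify a symmetric matrix $G$ with zero diagonal with a weighted graph. Given copies of $G$ in a finite set, and an integer $m\ge2$, we \emph{lift} them as follows. Replace every point by a fibre $\{1,\dots,m\}^u$, with $u$ so large that each copy through the point has its own coordinate. An edge of weight $g$ contributes $\zeta g$ to the entry between two points of the fibres over its ends. Here $\zeta=m-1$ if the two coordinates belonging to its copy agree, and $\zeta=-1$ otherwise. Each copy acts as $m^uG$ on the mean-zero functions of its own coordinates, and annihilates their orthogonal complement. Hence
\begin{equation}\label{lift}
\text{the lifted matrix is $\simeq G$ and annihilates functions constant on fibres.}
\end{equation}

\begin{lemma}\label{signed}
Let $M\neq0$ have zero diagonal. Let $\nu$ be a finitely supported measure on $(E\setminus0)/\pm$ with positive rational weights, whose second moment is a positive multiple of $\mom M$. Then there is $G\simeq M$, with zero diagonal, whose nonzero entries are distributed up to sign proportionally to $\nu$.
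\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of measures obtained in this way from some $G\simeq M$. It is invariant under dilations of $E$ and under scaling of the weights.

\emph{Step 1.} Let $G\simeq M$. Let $\pi$ be a rational measure on $E\times E$ whose two marginals, restricted to $E\setminus0$, both count the nonzero entries of $G$. Color two clouds by a Latin square, with colors $(g,g')$ distributed as $\pi$. Apply Lemma \ref{pack} once to the first components and once to the second, and lift both families of copies together. By \eqref{lift} we obtain a matrix $\simeq G$. Its entries are distributed as $\zeta g+\zeta'g'$, where $(g,g')\sim\pi$ and $\zeta,\zeta'$ are independent. A first application with $m=2$ and pairs $(g,0)$, $(0,g)$ lets us assume that opposite entries are equally frequent.

\emph{Step 2.} Write $[g]$ for the point mass at $\pm g$, with $[0]=0$. Taking $m=2$ in Step 1 shows that $\mathcal S$ is closed under the \emph{moves}
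\[t([g]+[g'])\longmapsto\tfrac t2([g+g']+[g-g']),\qquad t\in\Q_{>0},\]
applied to any part of a measure. The moves are reversible. Indeed, apply a move to the right side, which gives $\frac t4([2g]+[2g'])$. Replace every other $t'[g'']$ by $\frac{t'}4[2g'']$, which is also a move. Then dilate by $\frac12$ and multiply the weights by $4$. Note also that moves with small $t$ can add to the support any finite subset of the lattice that the support generates.

\emph{Step 3.} There is $\mu\in\mathcal S$ whose support generates the same lattice $\Lambda$ as that of $\nu$. All the supports span the same subspace of $E$. So, after a dilation and some moves, the support of $\mu$ contains generators of $\Lambda$. Choose $m\ge2$ so that $m$ times the support lies in $\Lambda$. Apply Step 1 with the pairs $(g,-g)$ for $g\notin\Lambda$, and $(g,0)$, $(0,g)$ for $g\in\Lambda$. The new entries are $0$ and $\pm mg$ in the first case, and $(m-1)g$ and $-g$ in the second. They generate $\Lambda$.

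\emph{Step 4.} Scale $\mu$ so that its second moment equals that of $\nu$. A function on $\Lambda$ that satisfies the parallelogram law is a quadratic form. By duality, $\nu-\mu$ is a rational linear combination of the changes made by finitely many moves.

Pass by moves from $\mu$ to a measure $\mu'$ that charges every point involved in this combination. Doing so with half the weights leads from $\mu$ to $\frac12(\mu+\mu')$. Now apply half of the combination in many small installments. All weights stay nonnegative thanks to $\mu'$, and we reach $\frac12(\nu+\mu')$. Undoing the first moves gives $\frac12(\nu+\mu)$. The same measure can be reached from $\nu$, so $\nu\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{design}]
For a set $A$ of indices let $e_A$ be the mean of $(e_j)_{j\in A}$. For $i=0,\dots,L$ we construct a regular coloring by the sets of size $2^{L-i}$, all with the same frequency. The matrix with entries $e_A$ will satisfy (2) and (3) for $V_1,\dots,V_i$. For $i=0$ take two clouds with one point each.

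Suppose that stage $i-1$ is done. Consider all splittings $A=A'\sqcup A''$ of the colors into halves, and the vectors $\frac12(e_{A'}-e_{A''})$. By symmetry their second moment is a positive multiple of $\sum e_j\otimes e_j$. Lemma \ref{signed} gives $G\simeq M_i$ with these entries. Take disjoint copies of $G$ and add isolated edges of weight zero. We can then label the edges by ordered splittings $(A',A'')$, so that each weight is $\frac12(e_{A'}-e_{A''})$ and all unordered splittings occur equally often.

Color such an edge by $A'\cup A''$, apply Lemma \ref{pack}, and lift with $m=2$. Give a lifted pair the color $A'$ if $\zeta=1$, and $A''$ if $\zeta=-1$. This coloring is regular, with equal frequencies. Its matrix is the old one, carried through the power and the blow-ups, plus the lifted matrix.

The old matrix annihilates functions that are constant on a cloud. So in the power it becomes an orthogonal sum of equal multiples of itself, one for each line, and each old $V_j$ is replaced by the sum of its pullbacks by the coordinates $y_\lambda$. Blow-ups multiply the matrix by a constant and pull back the $V_j$. Let $V_i$ be the space of functions with mean zero on every new fibre. Then (2) follows from \eqref{lift}.

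For (3), at a power take the wreath product that permutes the coordinates. At a blow-up add the symmetric group of $\Omega$. At the lift take the wreath product with the symmetric group of the fibre. Each step preserves the interchange property. In the wreath products, the spaces in question are sums of pairwise non-isomorphic irreducible modules of the base group, permuted transitively, so they are irreducible. Stage $L$ gives the proposition.
\end{proof}

\section{Rational functions and kernels}\label{sec4}
We work on $\R^\nu$, and all polynomials have rational coefficients. Let $\mm$ be the ideal of the origin, and put
\[p_0=1+|s|^2,\qquad N=|s|^2/p_0,\qquad \F_b(Q)=\{g/Q:\ g\in\mm^b,\ \deg g\le\deg Q\},\]
where $Q(0)\neq0$. Products of elements of $\F_b(Q)$ and $\F_{b'}(Q')$ span $\F_{b+b'}(QQ')$ if $b\le\deg Q$ and $b'\le\deg Q'$. We measure an element by the coefficients of its numerator. A \emph{kernel} $K(s,t)$ is an element of a tensor product of two such spaces. Its \emph{jet} is the pair $(K(t,t),d_sK(t,t))$.

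\begin{lemma}\label{kernel}
There is an even number $c$, depending only on $\nu$, with the following property. Let $i\in\{1,2\}$, $\deg D\ge c$, $\deg Q>b+c$ and $K\in\F_{2i}(D^{2i})\otimes\F_{b+c}(Qq)$.
\begin{enumerate}
\item Suppose that the jet of $K$ vanishes and that the components of a vector $f$ span $\F_i(D^i)$. Then $K(s,t)=f(s)^TZ(t)f(s)$, where $Z$ is a symmetric matrix with entries in $\F_b(Qq)$ and $Zf=0$.
\item Suppose that $QK(t,t)$ and $D^{2i}Q\,d_sK(t,t)$ are polynomial. Then some $K'\in\F_{2i}(D^{2i})\otimes\F_b(Q)$ has the same jet as $K$.
\end{enumerate}
The sizes of $Z$ and $K'$ are at most a constant times that of $K$, uniformly for $q$ near a given polynomial of the same degree.
\end{lemma}
\begin{proof}
Homogenize the numerator of $K$ in variables $s_0,\dots,s_\nu$ and $t_0,\dots,t_\nu$. Let $e$ be its degree in $s$, and let $a=2i$. Let $\mm_s=(s_1,\dots,s_\nu)$, define $\mm_t$ likewise, and let $\mathfrak n=(s_0,\dots,s_\nu)$. Let $\mathfrak d$ be the ideal of the minors $s_jt_l-s_lt_j$.

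(1) Let $\mathfrak k$ be the ideal of the elements of $\mm_s^a$ that vanish to second order on $V(\mathfrak d)$. The module $\mathfrak k/\mm_s^a\mathfrak d^2$ vanishes at every point outside $V(\mathfrak n\mm_t)$, since there $V(\mathfrak d)$ is smooth and disjoint from $V(\mm_s)$. So it is killed by a power of $\mathfrak n\mm_t$. Being finitely generated, it is killed in all large $s$-degrees by a fixed power $\mm_t^{c'}$. By the Artin--Rees lemma \cite{Eisenbud}, $\mathfrak k\cap\mm_t^{b+c}\subset\mm_t^{b+c'}\mathfrak k$ for all $b$ if $c$ is large.

Hence the numerator lies in $\mm_t^b\mm_s^a\mathfrak d^2$. It is a sum of terms $\chi(t)\,(\mu g)(\mu'g')$, where $\chi\in\mm_t^b$, $\mu,\mu'$ are minors, and $g,g'\in\mm_s^i$ are monomials of degree $e/2-1$. Write $\mu g=\xi(t)\cdot f(s)$ and $\mu'g'=\xi'(t)\cdot f(s)$, using the numerators of $f$. Then $\xi\cdot f=\xi'\cdot f=0$ on the diagonal, and the matrices $\frac12\chi(\xi\xi'^T+\xi'\xi^T)$ add up to the numerator of $Z$.

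(2) By Euler's identity, the jet of a bihomogeneous polynomial is determined by its full $s$-gradient $v(t)$ on the diagonal. In positive bidegrees every $v$ of the right degree occurs. Indeed, the value $t\cdot v/e$ is arbitrary, and multiples of the minors give the Koszul relations, which span all $v$ with $t\cdot v=0$.

Let $\mathbf e_j$ be the $j$-th coordinate vector. If $K_1$ has $s$-degree $e-a$ and gradient $t_jv-\frac ae(t\cdot v)\mathbf e_j$, then $s_j^aK_1$ has gradient $t_j^{a+1}v$. So every $v$ with components in $\mm_t^{b+\nu a+1}$ is the gradient of an element of $\mm_s^a\mm_t^b$. By hypothesis the gradient of our numerator is divisible by $q$, and we apply this to the quotient.

Apart from the division by $q$, all these operations are fixed linear maps. This gives the bounds.
\end{proof}

Let $V$ be the space of polynomials in $\mm^2$ of degree at most $4$. Let $\mathcal U$ be the set of $p\in1+V$ that are sums of squares of real polynomials spanning all polynomials of degree at most $2$. Over $\R$ this set is open in $1+V$ and invariant under $O(\nu)$. Its elements have no zero in $\R\mathbb P^\nu$.

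Call a finite subset of $\mathcal U$ \emph{rich} if signed weights on it give $p-1\in V$ arbitrary moments of orders $0,\dots,3$. Call a triple of polynomials \emph{admissible} if, modulo $\mm^8$, it is a linear combination of triples $(R,R^2,R^3)$ with $R\in1+\mm^2$.

\begin{lemma}\label{triple}
Let $\mathcal P_1,\dots,\mathcal P_\ell$ be rich, with $\ell\ge4$. The triples $(P,P^2,P^3)$ with $P\in\mathcal P_1\cdots\mathcal P_\ell$ span the admissible triples $(G_k)_{k=1,2,3}$ with $\deg G_k\le4\ell k$.
\end{lemma}
\begin{proof}
A single factor supplies the triples $\bigl(\binom kjg_1\cdots g_j\bigr)_k$ with $g_i\in V$ and $0\le j\le3$. We use one factor with $j=3$, or two with $j=2$, or four with $j=1$, and leave the other factors arbitrary. This gives all triples $(0,0,G)$, $(0,G,*)$ and $(G,*,*)$ with $G\in\mm^8$ of the allowed degree, where $*\in\mm^8$. So all triples in $\mm^8$ occur.

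Modulo $\mm^8$, an admissible triple is a combination of $(1,1,1)$ and of triples $(k^ig_1\cdots g_j)_k$ with $1\le i\le j\le3$. These occur too, because $k,k^2$ are combinations of $k^2,\binom k2$, and $k,k^2,k^3$ are combinations of $k^3,k\binom k2,\binom k3$.
\end{proof}

\begin{lemma}\label{generators}
There is $\beta\geq4$ such that for every $\ell$ there are disjoint rich sets $\mathcal P_1,\dots,\mathcal P_\ell$, with union $\mathcal P$, that have the following properties.
\begin{enumerate}
\item No $\nu+1$ elements of $\mathcal P$ have a common zero in $\mathbb{CP}^\nu$.
\item Each $\mathcal P_j$ carries positive rational weights for which $\sum c_pp^k$ is a polynomial in $|s|^2$, for $k=1,2,3$.
\item For each $p'\in\mathcal P\cup\{p_0\}$ and any $\beta$ of the sets, there are positive rational weights on the products $P$ of one element from each, for which $p'^k$ divides $\sum c_PP^k$, for $k=1,2,3$.
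\end{enumerate}
\end{lemma}
\begin{proof}
Take an $O(\nu)$-invariant probability density with compact support in $\mathcal U$. Its moments up to order $3$ form an interior point of the convex hull of the moments of point masses. So does a nearby invariant rational vector. Hence there is a rich set $\mathcal P_0$ satisfying (2). We may assume that it has more than $3(\dim V+1)$ elements, any $\dim V+1$ of which are linearly independent.

Fix $p'\in\mathcal P_0\cup\{p_0\}$ and $k$. Consider the ideal generated by the forms $F$ for which $p'^k$ divides $F((p^k)_{p\in\mathcal P_0})$. Its projective zeros are the images of the complex zeros $t$ of $p'$.

None of these has nonnegative coordinates. Otherwise, by the pigeonhole principle, $\dim V+1$ of the numbers $p(t)$ would be real multiples of one complex number, and then the same would hold for all of $\R\oplus V$. This space contains $1$ and all $s_j^3$ and $s_j^3s_l$, so $t$ would be real, which is impossible.

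A sum of squares of generators, brought to a common degree, is thus positive on the standard simplex. By P\'olya's theorem \cite[Theorem 56]{HLP}, its product with a high power of the sum of the variables has all coefficients positive. Multiply the three forms obtained for $k=1,2,3$. This gives (3) for $\beta$ copies of $\mathcal P_0$, with one large $\beta$ for all $p'$.

Let the $\mathcal P_j$ be small generic rational perturbations of $\mathcal P_0$. Then (1) holds, and (2) persists by richness. If $p'$ is perturbed to $p''$, the triple $((p''/p')^k\sum c_PP^k)_k$ is admissible and close to the original one. By Lemma \ref{triple} it is represented by nearby weights. This gives (3).
\end{proof}

Forms of degrees $d_0,\dots,d_\nu$ without a common zero generate all forms of degree greater than $\sum(d_j-1)$. So (1) gives the partial fraction decomposition
\begin{equation}\label{partial}
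\F_b\Bigl(A\prod_{p\in\mathcal P}p^h\Bigr)=\sum_{J\subset\mathcal P,\ |J|=\nu}\F_b\Bigl(A\prod_{p\in J}p^h\Bigr)\qquad\text{if }p_0^b\mid A.
\end{equation}
For $b>0$, correct the Taylor polynomials of the terms at the origin by elements of $\F_0(p_0^b)$.

We now bring in the dynamics. Write $s=(x,z)$ with $z\in\R^2$, and let $Y_1$ be a polynomial vector field in $x$ that is tangent to all spheres $|x|=\text{const}$. Put
\begin{gather*}
\mathcal Y=\varepsilon_0Np_0^{-j}Y_1,\qquad \X=|z|^2\mathcal Y+z_1\partial_{z_2}-z_2\partial_{z_1},\\
\alpha=z_1dz_2-z_2dz_1,\qquad N'=|z|^2/p_0.
\end{gather*}
The integer $j$ is large and the rational number $\varepsilon_0>0$ is small; both are fixed in Lemma \ref{adapted}. The functions $N$ and $N'$ are first integrals of $\X$. We call polynomials in $N$ and $N'$ \emph{static}.

Call a vector function $f$ \emph{adapted} if $|f|^2$ is a polynomial in $N$ and
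\[df\cdot df=a(N)\,p_0^{-1}\,|ds-\mathcal Y\alpha|^2+b(N)\,dN^2,\]
where $a$ is a polynomial and $b$ is a rational function. Tensor products of adapted vectors are adapted. For an adapted $f$ the one-form $\vartheta=\X f\cdot df$ equals $ap_0^{-1}\alpha$. Since $df\cdot\X^2f=\iota_\X d\vartheta+\frac12d|\X f|^2$, we obtain
\begin{equation}\label{geodesic}
|\X f|^2=aN',\qquad df\cdot\X^2f=-\tfrac12\,d(aN').
\end{equation}
This is a version of the adapted one-forms of \cite{Tao}. The next proof corrects a metric by cross terms, in the manner of Nash \cite{Nash}.

\begin{lemma}\label{adapted}
There are $j$ and $j_0\ge4$, depending only on $Y_1$, with the following property. Given $\mathcal P$, put $D_I=p_0^{j_0}\prod_{p\in I}p^4$ for $I\subset\mathcal P$. Then there are $\varepsilon_0,C>0$ and adapted vectors $f_I$ whose components span $\F_1(D_I)$ and satisfy $|f_I|^2=(1+C)N$.
\end{lemma}
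\begin{proof}
Write $p\in\mathcal P$ as $|g|^2$, where the components of $g$ are rational and span the polynomials of degree at most $2$. Then $u_p=g\otimes g/p$ is a unit vector spanning $\F_0(p)$. Define $u_0$ in the same way from $p_0=|(1,s)|^2$. Put
\[f_0=s\otimes(1,s)/p_0,\qquad F=f_0\otimes u_0^{\otimes(j_0-1)},\qquad u=\bigotimes_{p\in I}u_p^{\otimes4}.\]
Then $|F|^2=N$ and $dF\cdot dF=a_0p_0^{-1}|ds|^2+b_0\,dN^2$, where $a_0=1+(2j_0-1)N$ and $b_0$ is rational in $N$. The components of $F\otimes u$ span $\F_1(D_I)$.

For a field $\gamma$ of quadratic forms, let $S[\gamma]$ be the symmetrization in $s,t$ of
\[\tfrac12\,f_0(s)\cdot f_0(t)\,\frac{p_0(t)}{p_0(s)}\,\gamma_t(s-t,s-t).\]
It vanishes on the diagonal, where its mixed second derivative is $-N\gamma$. Before symmetrization its dependence on $s$ lies in $\F_1(p_0^2)$. Its dependence on $t$ lies in $\F_1(D_I)$ in the two cases
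\[\gamma=du\cdot du=4\sum_{p\in I}du_p\cdot du_p,\qquad \gamma=\gamma_1:=\frac{a_0}{Np_0}\bigl(|ds-\mathcal Y\alpha|^2-|ds|^2\bigr).\]
In the first case this holds because $du_p$ and $t\cdot\nabla u_p$ have denominator $p^2$ and numerators of degree at most $7$. In the second it holds if first $j$ and then $j_0$ is large. Consider the kernel
\[(F\otimes u)(s)\cdot(F\otimes u)(t)+C\,F(s)\cdot F(t)+S[du\cdot du]-(1+C)S[\gamma_1]\]
as a quadratic form on the dual of $\F_1(D_I)$. The first term is positive definite, and the third vanishes on the annihilator of the components of $F$. So the sum is positive definite for all $I$ if $C$ is large and then $\varepsilon_0$ is small. Write it as $f_I(s)\cdot f_I(t)$. Then $|f_I|^2=(1+C)N$ and $df_I\cdot df_I=(1+C)(dF\cdot dF+N\gamma_1)$, as required.
\end{proof}

\section{Construction of the mutual distances}\label{sec5}
With $c$ as in Lemma \ref{kernel}, put $T=c+9$, $T'=T+3$ and $h=8T'$. Let $\ell$ be large, take $\mathcal P$ from Lemma \ref{generators}, and define the even number $h_0$ by
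\[4\ell=4j_0+32\nu T'+2h_0+4\nu h.\]
The letters $I$ and $J$ denote subsets of $\mathcal P$ of sizes $\nu T'$ and $\nu$. Put
\[D=D_{\mathcal P},\qquad\Phi=\F_2(D^2),\qquad Q_J=p_0^{h_0}\prod_{p\in J}p^h,\qquad Q=p_0^{h_0}\prod_{p\in\mathcal P}p^h.\]
For large $\ell$ the number $h_0$ is large, so $D^{2T'}$ divides $Q$. We write $\Phi^i=\F_{2i}(D^{2i})$.

Let $v_I=(f_I\otimes f_I,N,N^2)$, and define $v_{\mathcal P}$ likewise. All these vectors have the same squared length $|v|^2$, which is a combination of $N^2$ and $N^4$. For each $I$ choose a finite grid of rational vectors $a$, called \emph{nodes}, and put $\varphi_a=a\cdot v_I$. Choose the grid so that some positive rational weights on it have the standard Gaussian moments up to order $T'$, and so that signed weights have arbitrary moments up to that order. By \eqref{partial},
\begin{equation}\label{moments}
\parbox{0.85\textwidth}{signed weights on all the nodes give $\varphi$ arbitrary moments in $\operatorname{Sym}^l\Phi$, for $0\le l\le T'$.}
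\end{equation}
The \emph{ideal law} is the following mixture of the laws of $a\cdot v_I$ and $a\cdot v_{\mathcal P}$, with $a$ standard Gaussian. We give $\mathcal P$ a small positive rational probability, and share the rest equally among the $I$. By \eqref{moments}, there are positive weights $c^0_a$ on the nodes that have the ideal moments up to order $T'$.

Let $\eta$ be the square of a small rational number, and let $\gamma=\eta^{T'+1/2}$. All constants below are independent of $\eta$. Put $q_a=D_I^2(1+\eta\varphi_a)$. Our distance functions are of three kinds:
\[r=1+\eta\varphi_a,\qquad r=\frac{q_aQ_J}{P},\qquad r=\frac{p_0^{h_0}}{P'},\]
where $P\in\mathcal P_1\cdots\mathcal P_\ell$ and $P'\in\mathcal P_1\cdots\mathcal P_{h_0/2}$. In all cases $e=r-1$ lies in $\Phi$, and for the last two kinds it lies in $\F_2(D)$. The functions of the first two kinds with a given $a$ form the \emph{family} of $a$. Those of the third kind form one more family, for which we put $q=1$.

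The first kind will fix the moments of the list. The other two have tiny weights and serve to cancel the poles of $r^{-3}$.

\begin{lemma}\label{weights}
For small $\eta$ there are rational weights $c_r$, comparable to $1$ for the first kind and to $\gamma$ for the others, such that with $\E=\sum c_r$:
\begin{enumerate}
\item $e/\eta$ has the ideal moments of orders $0,\dots,T$;
\item for $k=1,2,3$, $\E r^{-k}$ is a polynomial in $N$ of degree at most $kh_0$, and the contribution of each family to it lies in $\F_0(Q^k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $\sum'$ for sums over the last two kinds, and first give these kinds preliminary weights $c^1$.

Fix $a$ and $J$. Apply Lemma \ref{generators}(3) to each factor $p_0$ or $p$ of $D_I^2\prod_{p\in J}p^h$, counted with multiplicity. Use different sets $\mathcal P_j$ for different factors, and any positive weights on the remaining sets. The product weights make $\sum c_PP^k$ divisible by $(D_I^2\prod_{p\in J}p^h)^k$. Multiply this triple by $((1+\eta\varphi_a)^k)_k$. By Lemma \ref{triple}, the result is represented by weights $c^1$ that differ by $O(\eta)$ from the previous ones. For these weights, $\sum_Pc^1r^{-k}$ lies in $\F_0(p_0^{kh_0})$ and does not depend on $\eta$.

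By Lemma \ref{triple} again, signed weights on the third kind cancel the sum of these triples over $a$ and $J$. Add a large multiple of the product of the weights in Lemma \ref{generators}(2). We get positive weights $c^1$ for which $H_k=\sum'c^1r^{-k}$ is a polynomial in $N$.

Write $(1+e)^{-k}=\tau_k(e)+\rho_k(e)$, where $\tau_k$ is the Taylor polynomial of degree $T'$. We seek weights $c=c^0+c''$ on the first kind and $c=\gamma c^1+c'$ on the others, determined by two linear conditions.

(A) The weights $c'$ vanish on the third kind, and in the family of each $a$ they satisfy
\[\sum c'r^{-k}=-c_a\rho_k(\eta\varphi_a),\qquad k=1,2,3.\]
The right side lies in $\F_8((Qq_a)^k)$ and is $O(\eta^{T'+1}c_a)$. By \eqref{partial} and Lemma \ref{triple} there is a solution of that size, linear in $c_a$.

(B) Let $\mathsf h$ be a linear projection of $\F_0(D^{2T+2})$ onto $\F_{2T'+2}(D^{2T+2})$ that annihilates $1,N,\dots,N^{T'}$. Put $S_k=\sum'c\,\tau_k(e)$, and solve the invertible system
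\[\sum_{l=T+1}^{T'}\binom{-k}{l}\theta_l=\mathsf hS_k,\qquad k=1,2,3.\]
Then $\theta_l\in\Phi^l$, so $\theta_l$ is the product of a tensor $\Theta_l\in\operatorname{Sym}^l\Phi$, which we choose linearly. Put $\Theta_l=0$ for $l\le T$. We require $\E e^{\otimes l}$ to equal $\eta^l$ times the ideal moment, plus $\Theta_l$, for all $l\le T'$. By \eqref{moments} this has a solution $c''$, linear in the weights of the last two kinds and at most $O(\eta^{-T'})$ times their size.

The composite of the two linear maps has norm $O(\eta)$. So (A) and (B) have a common rational solution, with $c'=O(\eta^{T'+1})$ and $c''=O(\eta^{1/2})$. This gives the sizes of the weights and (1). Condition (A) gives the assertion on families.

Finally, by (A) and (B), $\E r^{-k}$ is the sum of $\gamma H_k$, the ideal mean of $\tau_k$, and $\mathsf hS_k-S_k$. The first two are polynomials in $N$. So is the third, because $S_k\equiv\sum'c\,r^{-k}\equiv\gamma H_k$ modulo $\mm^{2T'+2}$.
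\end{proof}

Put $X_1=-e$ and $X_2=-\frac12(e^2-\eta^2|v|^2)$, so that $\frac12(\E r^2-r^2)=X_1+X_2$. The Gaussian moments give $\E X_1(s)X_2(t)=0$ and
\begin{equation}\label{gram}
\E X_i(s)X_i(t)=\sum_{b\text{ of type }i}\pi_b\langle B_b(s),B_b(t)\rangle,
\end{equation}
where $\langle B,B'\rangle=\tr BB'$ and the $\pi_b$ are positive rational numbers independent of $\eta$. Indeed, the left side is the mean of $\eta^2v(s)\cdot v(t)$ or of $\frac12\eta^4(v(s)\cdot v(t))^2$ over the mixture. With $f$ running through the $f_I$ and $f_{\mathcal P}$, the \emph{blocks} $B_b$ are:
\begin{align*}
\text{type 1:}&\quad \eta ff^T;&&\eta N,\ \eta N^2;\\
\text{type 2:}&\quad \eta^2Nff^T,\ \eta^2N^2ff^T,\ \eta^2(f\otimes f)(f\otimes f)^T;&&\eta^2N^2,\ \eta^2N^3,\ \eta^2N^4.
\end{align*}
We call the blocks on the left \emph{moving} and those on the right \emph{scalar}. A moving block has the form $g_bf_bf_b^T$, with $g_b$ static and $f_b$ adapted.

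Write $r^{-3}=w^0(e)+R$, where $w^0$ is the Taylor polynomial of degree $T-2$. Expand $w^0$ in Hermite polynomials for the variance $\eta^2|v|^2$, and let $\kappa_1X_1+\kappa_2X_2$ be its part of degrees $1$ and $2$. The $\kappa_i$ are polynomials in $N$. Define
\[X_3=r^{-3}-\E r^{-3}-\kappa_1X_1-\kappa_2X_2,\qquad\mathcal B=\E\,X_3\otimes X_3.\]
Lemma \ref{weights}(1) gives
\begin{equation}\label{cross}
\E X_i(s)X_3(t)=\E X_i(s)R(t),\qquad i=1,2.
\end{equation}
Let $\mathcal W$ be the sum of the spaces $\F_8(Q^3q_a^3)$. We measure its elements by their components in these spaces.

\begin{lemma}\label{budget}
For small $\eta$, every $Z\in\mathcal W$ satisfies $Z\otimes Z\le O(\gamma^{-1}\|Z\|^2)\,\mathcal B$.
\end{lemma}
\begin{proof}
By \eqref{partial} and Lemma \ref{triple}, $Z=\sum\delta_rr^{-3}$ for signed weights $\delta=O(\|Z\|)$ on the second kind. Evaluating at the origin gives $\sum\delta=0$. Since $r^{-3}=1-3e+6e^2-10e^3+\cdots$, the function $\theta=\frac1{10}\sum\delta(3e-6e^2)$ vanishes to order $6$. So it lies in $\Phi^3$.

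By \eqref{moments}, choose weights $\delta'=O(\eta^{-3}\|Z\|)$ on the first kind as follows. The moments of $e$ of orders $0,1,2$ are opposite to those for $\delta$, the third moment has product $\theta$, and those of orders $4,\dots,T'$ vanish. Then $\sum\delta'\tau_3(e)=0$, and
\[\sum(\delta+\delta')X_3=\sum(\delta+\delta')r^{-3}=Z+\sum\delta'\rho_3(e).\]
The last term lies in $\mathcal W$ and is $O(\eta^{T'-2}\|Z\|)$. By iteration, $Z=\sum\delta''X_3$ exactly, with $\sum\delta_r''^2/c_r=O(\gamma^{-1}\|Z\|^2)$. Apply the Cauchy--Schwarz inequality.
\end{proof}

A \emph{correction} is a family of symmetric matrices $Z_b$ with entries in $\mathcal W$, such that $Z_bf_b=0$ for the moving blocks and $Z_b$ is static for the scalar blocks. Its $i$-th kernel is the sum of $\pi_b\langle B_b(s),Z_b(t)\rangle$ over the blocks of type $i$.

\begin{lemma}\label{match}
Let $K\in\Phi^i\otimes\F_{c+8}(Q^3)$ have jet $(a,b\,dN)$, where $a,b$ are static, of degree at most $3h_0$, and divisible by $N^{c/2+7}$. Then $K$ is the $i$-th kernel of a correction of size $O(\eta^{-i}\|K\|)$, supported on the blocks of type $i$.
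\end{lemma}
\begin{proof}
The kernel
\[N(s)^i\,\frac{(i+1)a-bN}{N^i}(t)+N(s)^{i+1}\,\frac{bN-ia}{N^{i+1}}(t)\]
has the same jet as $K$, and it is supplied by two scalar blocks. Apply Lemma \ref{kernel}(1) to the difference, with $f=f_{\mathcal P}$ if $i=1$ and $f=f_{\mathcal P}\otimes f_{\mathcal P}$ if $i=2$.
\end{proof}

\begin{proposition}\label{static}
For small $\eta$ there is a correction $(Z_b)$ whose $i$-th kernel is $\E X_i(s)X_3(t)$ for $i=1,2$, and such that $\sum\pi_b\mom Z_b\le\frac12\mathcal B$.
\end{proposition}
\begin{proof}
We use \eqref{cross}. The term $\frac12\eta^2|v(s)|^2\,\E R(t)$, which occurs for $i=2$, is supplied by scalar blocks. It remains to treat $\E e(s)^iR(t)$.

Let $K_a$ be the contribution of one family. It lies in $\Phi^i\otimes\F_{2c+16}(Q^3q_a^3)$ and is $O(\eta^{T-1+i})$. Its value on the diagonal is a combination of the sums $\sum c_rr^l$ over the family, with $-3\le l\le T$. Its differential $d_sK_a(t,t)$ is the differential of such a combination; no logarithm appears because $i\le2$.

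By Lemma \ref{weights}(2) these sums lie in $\F_0(Q^3)$. So Lemma \ref{kernel}(2) gives $K_a'\in\Phi^i\otimes\F_{c+16}(Q^3)$ with the same jet as $K_a$, and Lemma \ref{kernel}(1) applies to $K_a-K_a'$. The jet of $\sum_aK'_a$ is formed in the same way from the functions $\E r^l$, which are polynomials in $N$. So Lemma \ref{match} applies to this sum.

The resulting correction is $O(\eta^{T-1})$. Since $\eta^{2T-2}/\gamma\to0$, Lemma \ref{budget} gives the inequality.
\end{proof}

We now fix $\eta$. Let $K_0=c+11$, let $\psi=N'-N/2$, and let $\mathcal C$ be the cone $\psi=0$, which is invariant under $\X$. The last lemma of this section provides the forces that produce the motion.

\begin{lemma}\label{motion}
There are symmetric matrices $U_b$, and antisymmetric matrices $H_b$ for the moving blocks, with entries in $\mathcal W$, such that:
\begin{enumerate}
\item for moving blocks, $H_b^Tf_b=N^{K_0}\X f_b$, and $U_bf_b-N^{K_0}\X^2f_b$ is a static multiple of $f_b$;
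\item for scalar blocks, $U_b$ is static;
\item $\sum_{b\text{ of type }i}\pi_b\langle B_b(s),U_b(t)\rangle=0$ on $\mathcal C\times\mathcal C$, for $i=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a moving block, with $f=f_b$, put
\[H_b=\frac{N^{K_0}}{|f|^2}\bigl(f(\X f)^T-(\X f)f^T\bigr),\qquad U^0_b=\frac{N^{K_0}}{|f|^2}\,\X^2(ff^T).\]
Here $|f|^2$ is a constant multiple of $N$ or $N^2$. The entries lie in $\F_{c+8}(Q^3)$, because $h_0$ is large. Property (1) holds by \eqref{geodesic}.

Apply \eqref{geodesic} to $f\otimes f$. It shows that the kernel $\sum\pi_b\langle B_b(s),U_b^0(t)\rangle$ of type $i$ has a jet $(a,b\,dN+b'\,d\psi)$, where $a,b,b'$ are static and divisible by $N^{K_0-2}$. Subtract the kernel $\psi(s)N(s)^{i-1}b'(t)/N(t)^{i-1}$, which vanishes on $\mathcal C\times\mathcal C$. Lemma \ref{match} applies to what remains. Subtracting the resulting corrections from $(U_b^0)$ gives $(U_b)$.
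\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}
On $S^k$ we have $Y=\sum_{a<b}y_{ab}(\xi)(\xi_a\partial_b-\xi_b\partial_a)$, where $y_{ab}=\xi_aY_b-\xi_bY_a$. We treat the coefficients of the $y_{ab}$ as variables. Let $x=(x',\sigma)$, where $x'\in\R^{k+1}$ and $\sigma=(\sigma_{ab,\iota})$ is indexed by $a<b$ and by the multi-indices $|\iota|\le\delta+1$. Put
\[Y_1=\sum\sigma_{ab,\iota}\,x'^{\iota}(x'_a\partial_b-x'_b\partial_a).\]
We apply Sections \ref{sec4} and \ref{sec5} to this field, which depends only on $k$ and $\delta$. From now on all functions are restricted to $\mathcal C$.

The matrix $\mathbf M$ of Proposition \ref{design} multiplies the $M_i$ by constants that we do not control. For this reason we introduce parameters, whose values are chosen only after $\mathbf M$ is fixed.

\emph{Step 1: the list.} Write $c_r=n_r/n_0$ with integers $n_r,n_0$. Our list of distances consists of:
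\begin{itemize}
\item $n_r$ copies of $\lambda r$, for each $r$ and each $\lambda\in\{1,\lambda_1,\dots,\lambda_{2L}\}$;
\item the constants $\sqrt{1\pm b_l}$, for $l=0,\dots,l_1$;
\item at least one copy of the constant $1$, as many as are needed to make the length $2^L$.
\end{itemize}
Here $l_1$ is $2L(2L+1)$ times the number of moving blocks, so this is possible for large $L$. The $\lambda_i$ and $b_l$ are parameters. Put
\[\mu_i=\lambda_i^{-3}-1,\qquad\mu'_i=\lambda_{L+i}^{-3}-1,\qquad o_l=(1+b_l)^{-3/2}+(1-b_l)^{-3/2}-2.\]
For a member $r_j$ of the list let $e_j=(-\frac12r_j^2,r_j^{-3})$ minus the mean of these pairs over the list. Let $E$ be the $\Q$-span of the finitely many pairs of functions that occur below. We now also call static any expression that depends only on $N$, $N'$ and the parameters. The mean just subtracted is static.

Let $\kappa_b$ be $\kappa_1$ or $\kappa_2$, according to the type of $b$. By \eqref{gram} and Proposition \ref{static},
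\begin{equation}\label{total}
\sum_je_j\otimes e_j=\sum_{\lambda,b}n_0\pi_b\mom\bigl(\lambda^2B_b,\ \lambda^{-3}(\kappa_bB_b+Z_b)\bigr)+\Sigma+\Sigma'.
\end{equation}
The tensor $\Sigma$ comes from the differences between the means of the parts of the list. It is static and positive semidefinite. The tensor $\Sigma'$ involves only second components. It is $n_0$ times the sum over $\lambda$ of the images of $\mathcal B-\sum\pi_b\mom Z_b$ under multiplication by $\lambda^{-3}$ in both factors. By Lemma \ref{budget}, its range contains $\mu_i\mathcal W$, $\mu_i'\mathcal W$ and every $\lambda^{-3}\mathcal W$.

The pair $\sqrt{1\pm b_0}$ contributes to $\Sigma$ a term $2u\otimes u$, where $u$ has first component $b_0/2$. What remains has first components that do not involve $b_0$. Its range contains $(0,o_l)$ for $l\geq1$. We transfer a small multiple of $\sum_{l\geq1}(0,o_l)^{\otimes2}$ from $\Sigma$ to $\Sigma'$, so that the range of $\Sigma'$ contains the $o_l$ as well.

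\emph{Step 2: the matrices $M_i$.} Fix $i\le L$. Tensor each block in \eqref{total} with $I_2$ and halve its weight. Add to its second component
\[\varepsilon_1\bigl(\mu_i\,U_b\otimes I_2+\mu_i'\,H_b\otimes\JJ\bigr),\]
where $H_b=0$ for scalar blocks and $\varepsilon_1>0$ is a small rational number.

To each moving block, for each $i$ and $\lambda$, we also add the scalar matrix $\varepsilon_1(o_l-o_{l'})$, with indices $l,l'\geq1$ of its own. The trace of a moving $B_b$ is a constant multiple of a scalar block of the same type. We subtract a suitable multiple of $o_l-o_{l'}$ from the second component of that scalar block, so that $\sum\pi_b\langle B_b(s),\,\cdot\,\rangle$ is unchanged for each type and each $\lambda$.

By this and Lemma \ref{motion}(3), these additions change the first sum in \eqref{total} only by an $O(\varepsilon_1)$ tensor on the range of $\Sigma'$. So \eqref{total} persists with a new $\Sigma'$ that is positive semidefinite and has the same range.

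Next we write $\Sigma'$ as the second moment of $1\times1$ blocks $(0,w)$ with positive rational weights, in such a way that the total weighted trace is static. The nonstatic part $w_0$ of the trace lies in the range of $\Sigma'$. We cancel it by a block $(0,-w_0/t)$ of large weight $t$, which uses only $w_0\otimes w_0/t$. The rest of $\Sigma'$ is written with opposite pairs $(0,\pm w)$.

We write $\Sigma$ as the second moment of static $1\times1$ blocks $u$ and $u\pm v$ with positive rational weights, where the $v$ lie in the range of $\Sigma-2u\otimes u$. To do so, write $\Sigma-2u\otimes u$ as a combination of squares $v\otimes v$, and scale the $v$ so that the weights are small. The first components of these blocks are positive when $N$, $\lambda_j-1$ and the $b_l$ with $l\ge1$ are small compared with $b_0>0$.

Clear the denominators of the weights and form the direct sum of all these blocks. We get a matrix with static trace $\tau$, whose second moment is a positive multiple of $\sum e_j\otimes e_j$. Append the $1\times1$ block $\tau/(2^a-1)$ and enough zeros to reach a size $4^a$. Call the result $\widehat M_i$, and put $\tau_i=4^{-a}\tr\widehat M_i$. Then $\widehat M_i-\tau_i$ has the same second moment as the matrix before appending.

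Let $\widehat M_i$ act by left multiplication on $4^a\times4^a$ matrices. Use the orthogonal basis formed by the tensor products of $I_2$, $\JJ$, $\operatorname{diag}(1,-1)$ and $\JJ\operatorname{diag}(1,-1)$. In this basis the action has entries in $E$ and constant diagonal $\tau_i$. Subtracting the diagonal gives a matrix $M_i\simeq\widehat M_i-\tau_i$ as required in Proposition \ref{design}.

\emph{Step 3: the bodies.} Take $\mathbf M=(\mathbf M^1,\mathbf M^2)$ from Proposition \ref{design}. Replace each point by two twins, with the entries inherited, and enlarge the group by the exchanges of twins. Let $V_\infty$ be the space of functions on a cloud that are odd on each pair of twins. The resulting $n$ points are the bodies.

On $\R^Z\otimes V_i$ the matrix $\mathbf M$ is a sum of copies of $c_i(\widehat M_i-\tau_i)$ and of zero, for some $c_i>0$. Let $\Pi_i$ and $\Pi_\infty$ be the orthogonal projections onto $\R^Z\otimes V_i$ and $\R^Z\otimes V_\infty$. Write $\tau_i=(\tau_i^1,\tau_i^2)$, and let $\overline{r^2}$ be the mean of $r_j^2$ over the list. Define
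\[\Gamma=\mathbf M^1+\sum_ic_i\tau_i^1\,\Pi_i+g\,\Pi_\infty,\]
where the static quantity $g$ makes all diagonal entries equal to $\frac12\overline{r^2}$. Clearly $\Gamma\mathbf1=0$.

For bodies in different clouds, the squared distance given by $\Gamma$ is
\[\overline{r^2}-2\cdot\tfrac12\bigl(\overline{r^2}-r_j^2\bigr)=r_j^2,\]
where $e_j$ is their entry in $\mathbf M$. Within a cloud the distances are static and invariant under the group. When $N$, $\lambda_j-1$ and all $b_l$ are small, $g$ is close to $1$, twins are at distance about $\sqrt2$, and all other distances are about $1$.

The rows of $\mathbf M$ sum to zero, so $A=\Delta-\mathbf M^2$ with $\Delta$ static. The matrix $\Delta$ is constant between clouds, and is the same invariant matrix on each cloud. So it acts as a scalar on each $\R^Z\otimes V_i$, close to $n$, and as a positive scalar on $\R^Z\otimes V_\infty$. On a block $(B,W)$ of $\widehat M_i$ we therefore have
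\[\Gamma=c_iB,\qquad A=\Lambda_i-c_iW,\]
where $\Lambda_i$ is static and close to $n$. On the rest of the $\R^Z\otimes V_i$, and on $\R^Z\otimes V_\infty$, both $\Gamma$ and $A$ are positive static scalars. On the remaining space $\Gamma=0$, and this space is preserved by $A$.

\emph{Step 4: the motion.} So far nothing depends on $Y$. Fix a small $b_0>0$, and then a small $\rho>0$. Choose $\sigma$ with $|\sigma|\le\rho$ such that $Y_1$ induces a positive multiple of $Y$ on $\xi=x'/\rho$. The set
\[\mathcal T=\{|x'|=\rho,\ \sigma\text{ fixed},\ |z|^2=\rho^2+|\sigma|^2\}\cong S^k\times S^1\]
lies in $\mathcal C$, and $N,N'$ are constant on it. The field $\X$ acts on $\mathcal T$ as a positive constant multiple of $Y$ together with a uniform rotation. We let $s$ move on $\mathcal T$ with velocity $\upsilon\X$, where $\upsilon>0$ is small.

Only the moving blocks remain to be checked against Lemma \ref{blocks}. Such a block has $W=W_0\otimes I_2+\varepsilon_1\mu_i'H_b\otimes\JJ$, where by Lemma \ref{motion}
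\[W_0f_b=\varepsilon_1\mu_iN^{K_0}\X^2f_b+\bigl(\chi+\varepsilon_1(o_l-o_{l'})\bigr)f_b.\]
Here $\chi$ is static, depends only on the $\lambda_j$ among the parameters, and is $O(N)$. The block is of kind (3) provided that
\begin{equation}\label{tuning}
c_i\varepsilon_1N^{K_0}\mu_i=\upsilon^2,\qquad c_i\varepsilon_1N^{K_0}\mu'_i=2\upsilon\sqrt{\Lambda_i},\qquad\varepsilon_1(o_l-o_{l'})=-\chi.
\end{equation}

Given trial values $(\Lambda_i)\in[n/2,2n]^L$, the first two equations determine the $\lambda_j$. These are close to $1$ when $\upsilon$ is small. The third equation is then solved by small $b_l,b_{l'}\ge0$, one of which is zero, because $o_l$ increases from $0$ with $b_l$. The true values of the $\Lambda_i$ for these parameters are close to $n$ and depend continuously on the trial values. Brouwer's theorem gives a solution of \eqref{tuning}.

Lemma \ref{blocks} now gives a centered co-spherical solution for every initial point of $\mathcal T$ and every choice of the angles in its proof. These angles, together with the angle of $z$, form the torus $\mathbb T^m$, on which they move linearly. The dimension $d$ is twice the number of blocks of kinds (2) and (3), so it does not depend on $Y$. Positions and velocities are analytic functions of the point of $S^k\times\mathbb T^m$, and this defines $\Psi$.

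The entries of $\Gamma$ are linear in the squared distances, since $\Gamma\mathbf1=0$. One block of $\Gamma$ is a constant multiple of $f_{\mathcal P}f_{\mathcal P}^T\otimes I_2$. Its entries span $\Phi$, which contains the functions $s_aN/p_0$. As $N/p_0$ is constant on $\mathcal T$, the coordinates of $s$ are linear functions of the squared distances. This proves (3). Once $s$ is known, the positions determine the other angles analytically, so $\Psi$ is an embedding. \qed

\begin{proof}[Proof of Corollaries \ref{approx} and \ref{turing}]
For Corollary \ref{approx} we argue as in \cite{TdL}. Embed $\mathcal M$ in a sphere, and extend $Y$ by a field that contracts the normal directions strongly. Then $\mathcal M$ is $(a+1)$-normally hyperbolic. Polynomial fields tangent to the sphere are $C^{a+1}$-dense. By the persistence theorem \cite{HPS}, a nearby polynomial field has an invariant manifold $C^{a+1}$-close to $\mathcal M$. Apply Theorem \ref{main} to this field. The last assertion follows from the structural stability of Anosov flows.

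For Corollary \ref{turing}, apply Theorem \ref{main} to the field of \cite{CMP}. The solution starting at $\Psi(\xi,0)$ enters the set where the linear functions of Theorem \ref{main}(3) take values in a given open subset of $S^k$ exactly when the trajectory of $\xi$ enters that subset.
\end{proof}

\end{document}
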